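\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{res}{Result}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ncm}{n_{\rm cm}}

\begin{document}
\title{A continuous family of commuting conserved operators\\ of the Calogero model and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By rotating the phase of the center-of-mass oscillator, we obtain a circle of complete commuting sets of conserved operators for the $N$-body Calogero model, $N\ge3$. They consist of Hermitian differential operators, and their explicit eigenfunctions are orthogonal for the physical inner product. Members of different sets commute only if one of them is a polynomial in the Hamiltonian, and two generic sets generate all linear operators on each energy level. We also prove a converse. Call an operator of power-sum type if its leading part contains a power sum of the action variables with nonzero coefficient. For $N\ge8$, every commuting set with such members of degrees four and six lies in our family or in its complexification. For the $B_N$-Calogero model with $N\ge4$, the same hypothesis leaves only the known set of the Dunkl operator formulation. For the leading parts of the operators, the classification extends to arbitrary degrees once $N$ is large enough.
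\end{abstract}

\section{Introduction}
When a quantum system has degenerate energy levels, its states are labeled by a commuting set of conserved operators, and there may be several such sets. The spherical and parabolic bases of the hydrogen atom are the standard example. It is natural to ask how many commuting sets a solvable many-body system has. We study this question for the Calogero model \cite{Calogero},
\begin{equation}
\hat H^{(A)}=\frac12\sum_{i=1}^N(-\partial_i^2+\omega^2x_i^2)+\sum_{i<j}\frac{a(a-1)}{(x_i-x_j)^2},
\end{equation}
and for its $B_N$ variant \cite{OP},
\begin{equation}
\hat H^{(B)}=\hat H^{(A)}+\sum_{i<j}\frac{a(a-1)}{(x_i+x_j)^2}+\sum_{i=1}^N\frac{b(b-1)}{2x_i^2}.
\end{equation}
We call them types $A$ and $B$, and assume $N\ge3$ and $a,b,\omega>0$.

The Dunkl operator formulation \cite{Dunkl,Poly,BHV} provides each model with $N$ commuting Hermitian differential operators. Their joint eigenfunctions are the Hi-Jack and the multivariable Laguerre polynomials \cite{UW,Kakei,BF,vD}. Nishino, Ujino and Wadati \cite{NUW} found a second, inequivalent commuting set for both models by means of a similarity transformation to free oscillators, and conjectured that a hidden symmetry lies behind it. As they noted, their operators are not Hermitian, and the eigenfunctions are orthogonal only for a modified inner product; see also \cite{GP}. We shall see that, apart from the Hamiltonian, they are not differential operators with rational coefficients either.

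The algebra of conserved operators has been studied in \cite{Kuz,FLV,JM,FH,BFH}, and is now understood through the degree zero part of the rational Cherednik algebra. Less is known about its commutative subalgebras. Jonke and Meljanac \cite{JM} separated the center of mass and found Hermitian generators that do not commute, as well as commuting operators that are not Hermitian. Finding a complete commuting set for the angular Hamiltonian is posed as an open problem in \cite{FH,CL}. For general $N$, we know of no earlier complete commuting set of Hermitian differential operators besides that of the Dunkl formulation, and of no classification.

This paper gives a continuum of such sets for type $A$ (Result \ref{r:family}). It then proves that, under an explicit nondegeneracy condition, there are no others, and that type $B$ has only one (Result \ref{r:class}). The construction is elementary, and most of the work goes into the converse. There we adapt the symbolic method of Gelfand and Dikii \cite{GD}, which Sanders and Wang \cite{SW} used to classify evolution equations. As in proofs of nonintegrability of spin chains \cite{Shiraishi}, the operators that enter the hypothesis must be small compared with the system.

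In section \ref{s:symbol} we describe all differential conserved operators. In section \ref{s:family} we construct the new sets and their orthogonal bases. Section \ref{s:class} contains the classification, and section \ref{s:summary} is a summary. Appendices \ref{a:calculus} and \ref{a:central} prove the result on Poisson brackets that the classification needs.

\section{Differential conserved operators and their symbols}
\label{s:symbol}
Let $W$ be the Weyl group of the model. We factor out the ground state $\Psi_{\rm g}$, so that states are $W$-invariant polynomials with the physical inner product $\int|\Psi_{\rm g}|^2\bar\phi\psi\,d^Nx$. The Dunkl operators are
\begin{align}
\nabla_i^{(A)}&=\partial_i+a\sum_{j\ne i}\frac{1}{x_i-x_j}(1-K_{ij}),\\
\nabla_i^{(B)}&=\nabla_i^{(A)}+a\sum_{j\ne i}\frac{1}{x_i+x_j}(1-s_is_jK_{ij})+\frac b{x_i}(1-s_i),
\end{align}
where $K_{ij}$ exchanges $x_i$ and $x_j$, and $s_i$ reverses the sign of $x_i$. For either type, put
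\begin{equation}
\alpha_i=\nabla_i,\qquad \alpha_i^\dagger=x_i-\frac{\nabla_i}{2\omega},\qquad I_k=\sum_i(\alpha_i^\dagger\alpha_i)^k,
\end{equation}
with $I_k$ restricted to invariant functions. The adjoint of $\alpha_i$ is $2\omega\alpha_i^\dagger$, and the Hamiltonian measured from the ground state is $\omega I_1$. The operator $S=\exp(-\sum_i\nabla_i^2/4\omega)$ commutes with $\nabla_i$ and satisfies $Sx_iS^{-1}=\alpha_i^\dagger$.

We use two known facts. First, $I_1,\dots,I_N$ are Hermitian and commute. For type $A$ their joint spectrum is nondegenerate, with eigenfunctions $SJ_\lambda$, where $J_\lambda$ is the Jack polynomial of parameter $1/a$ \cite{Poly,UW,Kakei,BF}. We write $\cC=\C[I_1,\dots,I_N]$.

The second is the Poincar\'e--Birkhoff--Witt theorem \cite{EG}. Let $\cS$ be the spherical algebra, formed by the invariant polynomials in $\alpha_i^\dagger,\alpha_i$ and elements of $W$, restricted to invariant functions. Filter it by the total \emph{degree} in $\alpha_i^\dagger$ and $\alpha_i$. The associated graded algebra is $\C[z,w]^W$, where $z_i$ and $w_i$ stand for $\alpha_i^\dagger$ and $\alpha_i$. We call the leading part of an operator its \emph{symbol}. The commutator lowers the degree by at least two and induces the canonical Poisson bracket, $\{w_i,z_j\}=\delta_{ij}$.

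Let $\cA$ be the commutant of $I_1$ in $\cS$. Its symbols are the \emph{balanced} invariants, which have equal degrees in $z$ and $w$. The symbols of $\cC$ are the homogeneous symmetric polynomials in the action variables $y_i=z_iw_i$.

\emph{Every invariant differential operator with rational coefficients that commutes with $I_1$ belongs to $\cA$.} To see this, suppose only that the repeated commutators of such an operator $X$ with $I_1$ span a finite-dimensional space. Their differential orders are then bounded. Hence the usual principal symbol $\sigma(x,p)$ of $X$ is annihilated by a power of $p\cdot\partial_x$, so that $\sigma(x+tp,p)$ is a polynomial in $t$. A generic line would meet any pole of $\sigma$, and therefore $\sigma$ is a polynomial. Subtracting an element of $\cS$ with this principal symbol lowers the order and preserves the hypothesis. Induction gives $X\in\cS$. From now on, a conserved operator means an element of $\cA$.

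The operators of \cite{NUW} are $S\sum_i(x_i\partial_i)^lS^{-1}$. If one of them were in $\cA$, then $\sum_i(x_i\nabla_i)^l-\sum_i(x_i\partial_i)^l$ would be in $\cS$. For type $A$, the part of order $l-1$ of this difference has the principal symbol
\begin{equation}
a\sum_{i\ne j}\frac{x_i}{x_i-x_j}\sum_{r=0}^{l-1}(x_ip_i)^{l-1-r}\bigl((x_ip_i)^r-(x_jp_j)^r\bigr).
\end{equation}
Its residue at $x_1=x_2$ is $al\,x_1^l(p_1^{l-1}-p_2^{l-1})$, and type $B$ gives the same residue. Since elements of $\cS$ have polynomial principal symbols, the operators of \cite{NUW} with $l\ge2$ lie outside $\cA$.

We shall often use the following maximality property:
\begin{equation}\label{max}
\text{the commutant in $\cA$ of any $X\in\cC\setminus\C[I_1]$ is $\cC$.}
\end{equation}
To prove it, subtract a polynomial in $I_1$ so that the symbol $f(y)$ of $X$ is not a function of $\sum y_i$. Let $g$ be the symbol of a conserved operator commuting with $X$. Split $g=\sum_dg_d$ according to the weight $d=\mu-\nu\in\mathbb Z^N$ of the monomials $z^\mu w^\nu$. Here $\sum d_i=0$, and
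\begin{equation}\label{weight}
\{f,g_d\}=(d\cdot\partial_yf)\,g_d .
\end{equation}
The vectors $d$ with $\sum d_i=0$ and $d\cdot\partial_yf=0$ form a proper subrepresentation of the irreducible standard representation of $S_N$, so only $d=0$ qualifies. Thus $g$ is a symbol of $\cC$. Subtraction and induction on the degree prove (\ref{max}).

\section{New conserved operators and orthogonal bases}
\label{s:family}
This section concerns type $A$, for which
\begin{equation}\label{ccr}
[\alpha_i,\alpha_j^\dagger]=\delta_{ij}\Bigl(1+a\sum_{l\ne i}K_{il}\Bigr)-a(1-\delta_{ij})K_{ij}.
\end{equation}
Let $\bar x,\bar\alpha,\bar\alpha^\dagger$ denote averages over the particles. The exchange terms cancel in $[\bar\alpha,\alpha_j^\dagger]=[\alpha_j,\bar\alpha^\dagger]=1/N$. Hence the Hermitian number operator of the center of mass, $\ncm=N\bar\alpha^\dagger\bar\alpha$, satisfies
\[
[\ncm,\alpha_i^\dagger]=\bar\alpha^\dagger,\qquad[\ncm,\alpha_i]=-\bar\alpha .
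\]
For $u\in\C\setminus\{0\}$, conjugation by $u^{\ncm}$ therefore preserves $\cA$ and its filtration. It fixes $I_1$ and sends $I_k$ to the differential operator
\begin{equation}\label{Iu}
I_k(u)=\sum_i\Bigl[\bigl(\alpha_i^\dagger+(u-1)\bar\alpha^\dagger\bigr)\bigl(\alpha_i+(u^{-1}-1)\bar\alpha\bigr)\Bigr]^k .
\end{equation}
We put $\cC(u)=\C[I_1(u),\dots,I_N(u)]$. On symbols the conjugation acts as the canonical transformation
\begin{equation}\label{rho}
\rho_u:\quad z_i\mapsto z_i+(u-1)\xi,\qquad w_i\mapsto w_i+(u^{-1}-1)\eta,
\end{equation}
where $\xi=\sum z_i/N$ and $\eta=\sum w_i/N$.

Since $S^{-1}\ncm S=\bar x\sum_i\partial_i$, the joint eigenfunctions of $\cC(u)$ are
\begin{equation}\label{basis}
j_\lambda(x;u)=S\bigl[\Phi_\lambda\bigl(x_1+(u-1)\bar x,\dots,x_N+(u-1)\bar x\bigr)\bigr],
\end{equation}
where $\Phi_\lambda=J_\lambda/J_\lambda(1,\dots,1)$. For $|u|=1$ the operator $u^{\ncm}$ is unitary, so the $I_k(u)$ are Hermitian and the basis (\ref{basis}) is orthogonal. In general the adjoint of $I_k(u)$ is $I_k(1/u^*)$.

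These algebras are all different. Suppose that $\cC(u)=\cC$. Then $\rho_u(y_1\cdots y_N)$ is invariant under the torus $z_i\mapsto t_iz_i$, $w_i\mapsto w_i/t_i$. Its linear factor $z_1+(u-1)\xi$ must be an eigenvector of the torus, hence a multiple of a single $z_i$. As $N\ge3$, this forces $u=1$. By conjugation, $\cC(u)\ne\cC(v)$ whenever $u\ne v$. Now let $X\in\cC(u)$ and $Y\in\cC(v)$ commute, with neither in $\C[I_1]$. By (\ref{max}) we have $Y\in\cC(u)$. The commutant of $Y$ then equals both $\cC(u)$ and $\cC(v)$, so $u=v$.

Next we compute the transition matrix. Let $C_\lambda$ be the Jack polynomials normalized by $\sum_{|\lambda|=n}C_\lambda=(\sum x_i)^n$, and put $\pi_\lambda=C_\lambda(1,\dots,1)/N^{|\lambda|}>0$. The generalized binomial coefficients satisfy \cite{Lassalle}
\begin{align*}
\Phi_\lambda(x_1+t,\dots,x_N+t)&=\sum_\mu\binom\lambda\mu t^{|\lambda|-|\mu|}\Phi_\mu(x),\\
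e^{\sum x_i}\frac{C_\mu}{|\mu|!}&=\sum_\nu\binom\nu\mu\frac{C_\nu}{|\nu|!}.
\end{align*}
Set $t=(u-1)\bar x$ in the first formula and expand $\bar x^{n-|\mu|}\Phi_\mu$ by the second. For $|\lambda|=n$ this gives $j_\lambda(x;u)=\sum_{|\nu|=n}T_{\lambda\nu}(u)j_\nu(x;1)$, with
\begin{equation}\label{T}
T_{\lambda\nu}(u)=\pi_\nu\sum_\mu\binom\lambda\mu\binom\nu\mu\binom n{|\mu|}^{-1}\frac{(u-1)^{n-|\mu|}}{\pi_\mu}.
\end{equation}
This sum resembles the multivariate Charlier and Krawtchouk polynomials of \cite{Shibukawa}.

Each $T_{\lambda\nu}$ is a polynomial with leading term $\pi_\nu u^n$. Outside a countable set of $u$, therefore, none of them vanishes. On the level $n$, the algebra $\cC(u)$ contains the spectral projectors $E_\lambda(u)$, which have rank one. The product $E_\nu(1)E_\lambda(u)$ sends $j_\kappa(x;u)$ to $\delta_{\kappa\lambda}T_{\lambda\nu}(u)j_\nu(x;1)$, so these products span all linear operators on the level. We have proved the following.

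\begin{res}\label{r:family}
For type $A$ and each $u$ with $|u|=1$, the operators {\rm(\ref{Iu})} with $1\le k\le N$ are algebraically independent commuting Hermitian conserved operators. Their nondegenerate joint eigenfunctions {\rm(\ref{basis})} form an orthogonal basis for the physical inner product. If $u\ne v$, an element of $\cC(u)$ commutes with an element of $\cC(v)$ only when one of them lies in $\C[I_1]$. For all but countably many ratios $u/v$, the two algebras generate the full matrix algebra on every energy level.
\end{res}

Thus two of our sets already account for all the degeneracy that \cite{NUW} attributed to a hidden symmetry.

\section{Classification of commuting sets}
\label{s:class}
We now treat both types. The ring $\C[z,w]^W$ is generated by the power sums $P_{rs}=\sum_iz_i^rw_i^s$ with $r+s\ge1$, where $r+s$ is even for type $B$. They obey
\begin{equation}\label{bracket}
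\{P_{rs},P_{r's'}\}=(sr'-rs')P_{r+r'-1,\,s+s'-1},\qquad P_{00}=N.
\end{equation}
The number of factors in a product of power sums is its \emph{length}. Products of length at most $N$ are linearly independent, because each equals a nonzero multiple of its own symmetrized monomial plus terms involving fewer particles. Put
\[
N_*=N\quad\text{for type }A,\qquad N_*=2N\quad\text{for type }B.
\]
Then every invariant of degree at most $N_*$ has a unique expansion in power sums.

A conserved operator of degree $2m\le N_*$ is of \emph{power-sum type} if $P_{mm}=\sum y_i^m$ has a nonzero coefficient in its symbol. All other coefficients and all terms of lower degree are arbitrary. A generic conserved operator of degree $2m$ is of this type, and so is $I_m(u)$.

\begin{res}\label{r:class}
Let $F$ be of power-sum type and of degree $2m\ge4$. Suppose that the conserved operators of degree at most $N_*+2-2m$ that commute with $F$ include either
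\begin{itemize}
\item[(a)] an operator of power-sum type and of degree $2k\ge4$ with $k\ne m$, or
\item[(b)] two operators whose symbols, together with those of $I_1$ and $F$, are algebraically independent.
\end{itemize}
Then there is $u\ne0$, with $u=1$ for type $B$, such that every conserved operator commuting with $F$ has the symbol of an element of $\cC(u)$. If $m=2$, the commutant of $F$ in $\cA$ is exactly $\cC(u)$.
\end{res}

Here $\cC(1)$ means $\cC$, and the conclusions hold for operators of any degree.

For the proof, let $\cP$ be the polynomial ring in which the $P_{rs}$ are independent variables, with the bracket (\ref{bracket}). Let $\cR=\C[P_{11},P_{22},\dots]$. For type $A$, the binomial expansion of (\ref{rho}) defines a Poisson automorphism $\rho_u$ of $\cP$. Indeed, the required identities are Laurent polynomials in $N$, and they hold for all large $N$ by the uniqueness just noted. In appendix \ref{a:central} we establish the following alternative.

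\begin{res}\label{r:poisson}
Let $f=P_{mm}+(\text{longer terms})\in\cP$ be balanced and homogeneous of degree $2m\ge4$, and let $Z$ be the algebra of balanced elements that Poisson commute with $f$. Suppose that $f\notin\rho_u\cR$ for all $u$ (for type $B$, that $f\notin\cR$). Then $Z$ contains no homogeneous element $P_{kk}+(\text{longer terms})$ with $k\ne1,m$, and no four algebraically independent elements.
\end{res}

Lift the symbols in Result \ref{r:class} to $\cP$. Their brackets with the normalized symbol $f$ of $F$ have degree at most $N_*$, so they vanish in $\cP$ itself. Result \ref{r:poisson} gives $f\in\rho_u\cR$, and after a conjugation we may take $u=1$. Since $f$ is not a function of $P_{11}$, the argument based on (\ref{weight}) shows that every balanced symbol commuting with $f$ is a symmetric polynomial in $y$. This is the first assertion.

Now let $m=2$. We must control the terms of lower degree. For type $B$, the conserved operators of degree at most two are spanned by $1$ and $I_1$, so $F\in\cC$. For type $A$ there is also $\ncm$. Up to normalization and a polynomial in $I_1$,
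\begin{equation}
F=I_2+cN\ncm ,
\end{equation}
and it remains to show that $c=0$. Under either hypothesis, $F$ commutes with an operator $G$ of degree $2k\le N$ whose symbol $g(y)$ is not in $\C[P_{11},P_{22}]$.

The relations (\ref{ccr}) admit the involutive anti-automorphism $\tau$ that fixes $\alpha_i^\dagger$ and $K_{ij}$ and reverses the sign of $\alpha_i$. It multiplies balanced symbols of degree $2l$ by $(-1)^l$. We have $\tau(\alpha_i^\dagger\alpha_i)=-(\alpha_i^\dagger\alpha_i+1+a\sum_{l\ne i}K_{il})$. An exchange operator at either end of a product in the spherical algebra may be replaced by $1$. Hence
\begin{equation}
\tau I_2=I_2+2\kappa I_1+N\kappa^2,\qquad\tau\ncm=-\ncm-1,
\end{equation}
where $\kappa=1+a(N-1)$. By (\ref{max}), $\tau$ preserves $\cC$.

Changing $F$ by a polynomial in $I_1$, write $F=F_0+F_1$, where $F_0=(I_2+\tau I_2)/2\in\cC$ is even under $\tau$ and $F_1=cN(\ncm+\frac12)$ is odd. Similarly write $G=G_0+G_1+G_2$, where $G_0\in\cC$ has symbol $g$, and
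\[
\tau G_i=(-1)^{k-i}G_i,\qquad\deg G_i\le2(k-i).
\]
The two parity components of $[F,G]=0$ are
\[
[F_0,G_1]+[F_1,G_0+G_2]=0,\qquad[F_0,G_2]+[F_1,G_1]=0.
\]
Let $g_i$ be the part of degree $2(k-i)$ of $G_i$, and put $h=\sum_{i,j}z_iw_j$. The leading parts of these equations read
\begin{equation}\label{two}
\{P_{22},g_1\}+c\{h,g\}=0,\qquad\{P_{22},g_2\}+c\{h,g_1\}=0.
\end{equation}
From here to the end of the proof, $\partial_i$ means $\partial/\partial y_i$. By (\ref{weight}), the first equation gives
\[
g_1=\frac c2\sum_{i\ne j}\chi_{ij}z_iw_j+(\text{a function of }y),\qquad\chi_{ij}=\frac{\partial_ig-\partial_jg}{y_i-y_j}.
\]
The component of weight $(1,1,-2,0,\dots,0)$ in the second equation then shows that
\begin{equation}\label{obs}
c^2\bigl[(\partial_1-\partial_3)\chi_{23}+(\partial_2-\partial_3)\chi_{13}\bigr]=0\quad\text{on }y_1+y_2=2y_3.
\end{equation}
We have $\partial_ig=\Omega(y_i)$, where $\Omega(v)=\sum_ll(\partial g/\partial P_{ll})v^{l-1}$. On the locus $y_1=y_2=y_3=v$, the derivatives in (\ref{obs}) annihilate every $P_{ll}$, and the square bracket equals $-\Omega''(v)$. This is a polynomial in $v,P_{11},\dots,P_{k-3,k-3}$, which are algebraically independent on the locus because $k\le N$. It is nonzero because $g\notin\C[P_{11},P_{22}]$. Thus $c=0$, and (\ref{max}) completes the proof of Result \ref{r:class}.

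We draw some consequences. Hypothesis (a) with $m=2$ and $k=3$ gives the following. \emph{For type $A$ with $N\ge8$, the maximal commutative subalgebras of $\cA$ that contain operators of power-sum type of degrees four and six are exactly the $\cC(u)$. Those closed under the adjoint are the ones with $|u|=1$. For type $B$ with $N\ge4$, the only such subalgebra is $\cC$.} If $N_*\ge10$, hypothesis (b) covers every commuting set with independent symbols of degrees $2,4,\dots,2N$, provided only that its member of degree four is of power-sum type.

The result also restricts the open problem mentioned in the introduction. The symbol of $\ncm$ is proportional to $P_{10}P_{01}$, and that of the angular Hamiltonian to $P_{20}P_{02}-P_{11}^2$. No $\rho_u$ turns either into a function of $y$, since the factors $\rho_uP_{10}$ and $\rho_uP_{20}$ are not monomials. A commuting set containing one of these two operators therefore has no members of power-sum type of degrees $4\le2m<2k$ with $2m+2k-2\le N_*$. In particular, the centered power sums of \cite{JM} cannot be made to commute in this range by adding translation invariant terms that are longer or of lower degree.

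The power-sum hypothesis cannot simply be dropped. The operators $\bar\alpha^k\sum_i(\alpha_i^\dagger-\bar\alpha^\dagger)^k$, $2\le k\le N$, of \cite{JM} commute and are nilpotent on each level, so they lie in no $\cC(u)$. Nor can two operators be replaced by one in (b) for type $A$, because $\ncm$ commutes with each centered power sum.

\section{Summary}
\label{s:summary}
The two commuting sets of \cite{NUW} include only one that consists of Hermitian differential operators. We have found a circle of such sets for the model of type $A$, with explicit orthogonal bases and transition coefficients. We have also shown that, for $N\ge8$, this circle exhausts the Hermitian commuting sets with members of power-sum type in degrees four and six. Under the same condition the $B_N$ model has a single set, so the two models differ once the conserved operators are required to be differential.

Three cases remain outside our classification. These are small $N$, the terms of lower degree when $m>2$, and commuting sets with no member of power-sum type. The last case includes the general problem of Liouville charges for the angular model.

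\appendix
\section{Symbolic calculus for power sums}
\label{a:calculus}
We call $r-s$ the \emph{charge} of $P_{rs}$. A monomial is \emph{charged} if it has a factor of nonzero charge, and \emph{neutral} otherwise. A balanced charged monomial has at least two charged factors. Fix $m\ge2$ and let $L=\{P_{mm},\cdot\}$, so that $LP_{rs}=m(r-s)P_{r+m-1,s+m-1}$.

\begin{lem}\label{l:kernel}
Let $D$ be a derivation with $DP_{rs}=c_{rs}P_{r+m-1,s+m-1}$, where $c_{rs}=m(r-s)$ for $r+s\ge2$ and $c_{10},c_{01}$ are arbitrary constants. If $Dg=0$, then $g$ involves only those $P_{rs}$ with $c_{rs}=0$.
\end{lem}
Otherwise, choose a variable $P_{rs}$ in $g$ with $c_{rs}\ne0$ and $r+s$ maximal. Then $P_{r+m-1,s+m-1}$ does not occur in $g$, and its coefficient in $Dg$ is $c_{rs}\,\partial g/\partial P_{rs}\ne0$. This proves the lemma. In particular, $L$ is injective on the span of the charged monomials.

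For $q>0$ write $P^{(q)}_l=P_{l+q,l}$ and $P^{(-q)}_l=P_{l,l+q}$. Given nonzero integers $\mathbf q=(q_1,\dots,q_t)$, let $\cP_{\mathbf q}$ be spanned by the monomials whose charged factors have exactly these charges. The $\cR$-linear map
\[
v_1^{l_1}\cdots v_t^{l_t}\mapsto P^{(q_1)}_{l_1}\cdots P^{(q_t)}_{l_t}
\]
represents each $\phi\in\cP_{\mathbf q}$ by a unique $\hat\phi\in\cR[v_1,\dots,v_t]$ that is symmetric in variables of equal charge. The displayed monomial has degree $\sum_i(2l_i+|q_i|)$.

Fix $\gamma\in\cR\setminus\C[P_{11},P_{mm}]$ and let $M=\{\gamma,\cdot\}$. Both $L$ and $M$ preserve $\cP_{\mathbf q}$, and they multiply $\hat\phi$ by
\begin{equation}\label{mult}
m\sum_iq_iv_i^{m-1}\qquad\text{and}\qquad\sum_iq_i\Omega(v_i)
\end{equation}
respectively, where $\Omega(v)=\sum_ll(\partial\gamma/\partial P_{ll})v^{l-1}$. By the choice of $\gamma$, the polynomial $\Omega$ contains a power $v^{l-1}$ with $l\ne1,m$.

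\begin{lem}\label{l:three}
Let $\phi,\psi\in\cP_{\mathbf q}$ with $t\ge3$ and $\sum q_i=0$. If $\deg\phi\le2m$ and $L\psi=M\phi$, then $\phi=\psi=0$.
\end{lem}
Put $\Theta_l=\sum q_iv_i^{l-1}$. The form $\Theta_m$ is irreducible, since it defines a smooth projective hypersurface and $t\ge3$. Suppose that it divides $\sum q_i\Omega(v_i)$. By homogeneity it then divides some $\Theta_l$ with $l\ne1,m$. Substitute $v_i^{m-1}=1+\epsilon\theta_i$ near $v=(1,\dots,1)$, with $\sum q_i\theta_i=0$. The term $\epsilon^2$ of $\Theta_l=0$ gives $\sum q_i\theta_i^2=0$. This is impossible, because a nondegenerate quadratic form in $t\ge3$ variables cannot vanish on a hyperplane. Hence $\Theta_m$ divides $\hat\phi$. A nonzero $\phi$ would then have degree at least $2(m-1)+3>2m$. So $\phi=0$, and $\psi=0$ by injectivity.

With two charged factors, the equation $L\psi=M\phi$ does have solutions. The next lemma excludes them at the following order, apart from the infinitesimal form of $\rho_u$.

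\begin{lem}\label{l:two}
Let $\phi,\psi\in\bigoplus_{q>0}\cP_{(q,-q)}$ satisfy $\deg\phi\le2m$ and $L\psi=M\phi$. Suppose that for each $q>0$ the component of $\{\phi,\psi\}$ in $\cP_{(q,q,-2q)}$ lies in $L\cP+M\cP$. Then
\begin{equation}\label{trivial}
\phi=c\,(P_{m,m-1}P_{01}-P_{10}P_{m-1,m}),\qquad c\in\C.
\end{equation}
For type $B$ this means $\phi=0$.
\end{lem}
Assume $\phi\ne0$. Put $\Delta=v^{m-1}-v'^{\,m-1}$ and $\Gamma=\Omega(v)-\Omega(v')$. The components of charges $(q,-q)$ satisfy
\begin{equation}\label{first}
m\Delta\,\hat\psi_q(v,v')=\Gamma\,\hat\phi_q(v,v'),
\end{equation}
so they vanish together. Take the largest $q$ for which they are nonzero. A factor of charge $-2q$ in $\{\phi,\psi\}$ can then arise only from
\[
\{P^{(-q)}_l,P^{(-q)}_{l'}\}=q(l'-l)P^{(-2q)}_{l+l'-1}.
\]
At $v_1=v_2=v$ and $v_3=v'$, the component in $\cP_{(q,q,-2q)}$ is therefore represented by
\begin{equation}\label{wronski}
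q\bigl(\hat\phi_q\,\partial_{v'}\hat\psi_q-\hat\psi_q\,\partial_{v'}\hat\phi_q\bigr)=\frac qm\,\hat\phi_q^{\,2}\,\partial_{v'}\frac\Gamma\Delta .
\end{equation}
By the hypothesis and (\ref{mult}), this lies in the ideal generated by $\Delta$ and $\Gamma$.

Consider a line $v=\zeta v'$ with $\zeta^{m-1}=1$. If $\Gamma$ does not vanish on it, then $\hat\phi_q$ does, by (\ref{first}). If $\Gamma$ vanishes on it, so does (\ref{wronski}), and $\Omega(\zeta v')=\Omega(v')$. In that case $\Gamma/\Delta$ is a symmetric function of $v$ and $\zeta v'$, regular at the generic point of the line. There,
\[
\partial_{v'}\frac\Gamma\Delta=\frac{\zeta}{2(m-1)}\frac d{dv}\frac{\Omega'(v)}{v^{m-2}}\ne0.
\]
Again $\hat\phi_q$ vanishes on the line. Thus $\Delta$ divides $\hat\phi_q$. The degree bound gives $2(m-1)+2q\le2m$, so $q=1$ and $\hat\phi_1=c\Delta$. This is (\ref{trivial}).

The proof is unchanged if the coefficient ring $\cR$ is enlarged by a variable of positive degree that commutes with all the $P_{rs}$, provided that $\gamma$ still depends on some $P_{ll}$ with $l\ne1,m$.

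\section{Centralizers of symbols of power-sum type}
\label{a:central}
We prove Result \ref{r:poisson}. In this appendix, $f_t$ and $g_t$ denote components of length $t$, and $\partial_{rs}=\partial/\partial P_{rs}$. The bracket (\ref{bracket}) is the sum of a part $\{\,,\}'$ that lowers the total length by one, and the part
\[
\{f,g\}''=N(\partial_{01}f\,\partial_{10}g-\partial_{10}f\,\partial_{01}g)
\]
that lowers it by two. The latter is absent for type $B$.

For type $A$, write the terms of $f_2$ that contain $P_{10}$ or $P_{01}$ as
\[
\frac mN\bigl(\beta_+P_{10}P_{m-1,m}+\beta_-P_{01}P_{m,m-1}\bigr).
\]
The map $\rho_u$ fixes $P_{11}$, preserves the coefficient of $P_{kk}$ in balanced elements, and multiplies $1+\beta_\pm$ by $u^{\pm1}$. The exchange $P_{rs}\leftrightarrow P_{sr}$ reverses the bracket, interchanges $\beta_+$ and $\beta_-$, and turns $\rho_u$ into $\rho_{1/u}$. We may therefore assume that either $\beta_-=0$ or $\beta_+=\beta_-=-1$.

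\subsection{Type $B$, and type $A$ with $\beta_-=0$}
We show that $Z=\C[P_{11},f]$ unless $f\in\cR$. Both claims of Result \ref{r:poisson} follow from this.

Let $g=g_r+g_{r+1}+\cdots$ be a homogeneous element of $Z\setminus\C[P_{11},f]$, with $g_r\ne0$. The part of length $r$ of $\{f,g\}=0$ is $Dg_r=0$, where $D=L$ for type $B$ and
\[
D=L-m\beta_+P_{m-1,m}\partial_{01}
\]
for type $A$. By Lemma \ref{l:kernel}, $\ker D\subset\cR[P_{01}]$. Since $g_r$ is balanced, it lies in $\cR$. If $g_r$ is a polynomial in $P_{11}$ and $P_{mm}$, subtract from $g$ the same polynomial in $P_{11}$ and $f$. This raises $r$, which is bounded by the degree. We may thus assume that $\gamma=g_r\notin\C[P_{11},P_{mm}]$, and use the operator $M$ of appendix \ref{a:calculus}.

We first show, for type $A$, that $f_2$ and $g_{r+1}$ are neutral. The equation of length $r+1$ is $Dg_{r+1}=Mf_2$. Its right side is free of $P_{01}$, and $\partial_{01}$ commutes with $D$. Hence $\partial_{01}g_{r+1}$ lies in $\ker D$. It has total charge $+1$, so it vanishes. Consequently $Lg_{r+1}=Mf_2$. The charged parts $\phi$ of $f_2$ and $\psi$ of $g_{r+1}$ therefore have exactly two charged factors, and $L\psi=M\phi$. The equation of length $r+2$ is
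\begin{multline*}
Lg_{r+2}-Mf_3+\{f_2,g_{r+1}\}'\\
=m\beta_+P_{m-1,m}\partial_{01}g_{r+2}-N\partial_{01}f_3\,\partial_{10}\psi .
\end{multline*}
Every monomial on the right has a factor of charge $-1$, so it does not lie in any $\cP_{(q,q,-2q)}$ with $q>0$. The neutral parts of $f_2$ and $g_{r+1}$ contribute at most two charged factors. Lemma \ref{l:two} applies. Since $\phi$ is free of $P_{01}$, we obtain $\phi=\psi=0$.

We now treat all remaining lengths, for both types. Say that a monomial has \emph{excess} $e$ if it has length $1+e$ in $f$, or length $r+e$ in $g$ or $\{f,g\}$. Excesses add under $\{\,,\}'$, and their sum drops by one under $\{\,,\}''$. Suppose that $f$ or $g$ has a charged monomial, and let $e$ be the least excess of one. Then $e\ge2$ for type $A$ and $e\ge1$ for type $B$. In either case, the bracket of two charged monomials has a larger excess than each of them.

Let $s\le\infty$ be the least excess of a monomial of $f$ or $g$ with at least three charged factors. A term of $\{f,g\}$ with at least three charged factors arises in one of three ways:
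\begin{enumerate}
\item from a neutral monomial and one with at least three charged factors, with excess at least $s$;
\item from a charged monomial and one with at least three charged factors, with excess greater than $s$;
\item from $\{\,,\}'$ applied to two monomials with two charged factors each, with excess at least $2e$.
\end{enumerate}
If $s<2e$, only the first kind occurs at excess $s$, and it gives the equation of Lemma \ref{l:three}. That lemma contradicts the definition of $s$. Hence $s\ge2e$.

The charged parts $\phi$ and $\psi$ of excess $e$ in $f$ and $g$ thus have exactly two charged factors. At excess $e$ we find $L\psi=M\phi$. At excess $2e$, the list shows that the components of $\{\phi,\psi\}$ with three charged factors lie in $L\cP+M\cP$. By Lemma \ref{l:two}, $\phi$ has the form (\ref{trivial}). That expression has excess one and exists only for type $A$, where $e\ge2$. So $\phi=\psi=0$, contrary to the definition of $e$. We conclude that $f\in\cR$.

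\subsection{Type $A$ with $\beta_+=\beta_-=-1$}
Here we separate the center of mass. Let $\cP'\subset\cP$ be generated by the centered sums
\[
\bar P_{rs}=\sum_i(z_i-\xi)^r(w_i-\eta)^s=P_{rs}+(\text{longer terms}),\qquad r+s\ge2,
\]
expanded in the $P_{rs}$. It is the Poisson centralizer of $P_{10}$ and $P_{01}$, and $\cP=\C[\xi,\eta]\otimes\cP'$ with $\{\eta,\xi\}=1/N$. Embed this tensor product in $\C[\xi,\eta]\otimes\cP$, where $\xi$ and $\eta$ are now variables independent of all the $P_{rs}$ and commuting with them. Let $g^\flat$ be the image of $g$ with $P_{01}$ set to zero. The map $g\mapsto g^\flat$ is injective and preserves degree and balance. Since $\cP'$ commutes with $P_{01}$, every $g\in Z$ satisfies
\begin{equation}\label{flat}
\{f^\flat,g^\flat\}\equiv0\pmod{P_{01}}.
\end{equation}

Give $\xi$ and $\eta$ the length $1/2$, and put $\hat\cR=\cR[\xi\eta]$. On elements free of $P_{01}$, the bracket lowers the length by exactly one. In the expansion of $f$ over $\cP'$, the coefficient of $\xi$ is the centered form of $\{P_{01},f\}$. Its part of length one is $m(1+\beta_+)P_{m-1,m}=0$, and the same holds for the coefficient of $\eta$. It follows that $f^\flat=P_{mm}+f^\flat_2+(\text{terms of length}\ge5/2)$, with
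\begin{equation}\label{f2}
f^\flat_2=\phi+c_1\xi^2P_{m-2,m}+c_2\eta^2P_{m,m-2}+(\text{an element of }\hat\cR).
\end{equation}
Here $\phi$ is a sum of products of two charged power sums. It is free of $P_{01}$ and contains the term $-(m/N)P_{10}P_{m-1,m}$, which comes from $\bar P_{mm}$.

Let $g\in Z$ be homogeneous, and let $\gamma=g^\flat_r$ be the shortest part of $g^\flat$. Equation (\ref{flat}) gives $Lg^\flat_r=Lg^\flat_{r+1/2}=0$, so both components lie in $\hat\cR$ by Lemma \ref{l:kernel}. Lengths in $\hat\cR$ are integers, and hence $g^\flat_{r+1/2}=0$. We claim that
\begin{equation}\label{lead}
\gamma\in\C[\xi\eta,P_{11},P_{mm}].
\end{equation}
Suppose not. The parts of lengths $r+1$ and $r+2$ of (\ref{flat}) are
\[
Lg^\flat_{r+1}=\{\gamma,f^\flat_2\},\qquad Lg^\flat_{r+2}-\{\gamma,f^\flat_3\}+\{f^\flat_2,g^\flat_{r+1}\}\equiv0\pmod{P_{01}}.
\]
On terms with equal powers of $\xi$ and $\eta$, the operator $\{\gamma,\cdot\}$ acts as $M$ with coefficients in $\hat\cR$. By the first equation and (\ref{f2}), $g^\flat_{r+1}$ consists of an element of $\hat\cR$, terms with a single charged factor of charge $\pm2$, and a part $\psi$ with two opposite charges that satisfies $L\psi=M\phi$.

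In the second equation take the component of charges $(q,q,-2q)$. Multiples of $P_{01}$ do not contribute to it. Within $\{f_2^\flat,g^\flat_{r+1}\}$ only $\{\phi,\psi\}$ contributes, since the other terms have at most two charged factors or charges with nonzero sum. Lemma \ref{l:two} over $\hat\cR$ now gives (\ref{trivial}). This is impossible, because $\phi$ contains $P_{10}P_{m-1,m}$ but is free of $P_{01}$. So (\ref{lead}) holds.

If $g=P_{kk}+(\text{longer terms})$ with $k\ge2$, then $\gamma=P_{kk}$, and (\ref{lead}) forces $k=m$. Finally, passing to shortest parts shows that the elements of $Z$ of degree at most $n$ span a space of dimension $O(n^3)$. Four algebraically independent elements would give growth at least of order $n^4$. This completes the proof of Result \ref{r:poisson}.

\end{document}
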